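\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PFR}{\operatorname{PFR}}
\newcommand{\PGI}{\operatorname{PGI}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof that PFR and PGI(3) are equivalent]{A short proof of the equivalence between inverse theorems for sumsets and for the $U^3$ norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Tao showed that the polynomial Fre\u{\i}man--Ruzsa conjecture is equivalent to the polynomial inverse conjecture for the Gowers $U^3$ norm over $\F_2^n$, and that weak forms of the two conjectures are equivalent over the integers. We give short and complete proofs of all four implications.

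The integer case needs no Bohr sets and no large sieve. The antisymmetric part of a bilinear phase is removed by an exact identity, and the correlating nilsequence is a single theta series.
\end{abstract}
\maketitle

\section{Introduction}

\textsc{Approximate groups.} Let $K \geq 2$. A finite non-empty subset $A$ of an abelian group is a \emph{$K$-approximate group} if $A=-A$ and $A+A$ lies in a union of at most $K$ translates of $A$. The $k$-fold sumset then satisfies $|kA| \leq K^{k-1}|A|$. An inverse sumset theorem compares such a set with a subgroup, or with a \emph{symmetric progression}
\[ P=\{l_1x_1+\dots+l_dx_d : l_i \in \Z,\ |l_i| \leq L_i\} \]
of small dimension $d$. We do not require these sums to be distinct, and $|P|$ is the cardinality of the set.

\begin{definition}[Control]
A set $A$ is \emph{$K$-controlled} by $B$ if $|B| \leq K|A|$ and at most $K$ translates of $B$ suffice to cover $A$.
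\end{definition}

Green and Tao \cite{gt} consider two forms of the polynomial Fre\u{\i}man--Ruzsa conjecture. Here and below $C$ is a constant that may change from one occurrence to the next, and $o(1)$ refers to the limit $K \to \infty$.

\begin{conjecture}[PFR over $\F_2^\infty$]\label{pfr-f}
Every $K$-approximate group in $\F_2^\infty$ is $K^C$-controlled by some finite subgroup.
\end{conjecture}

Let $\PFR(K,D)$ be the assertion that every $K$-approximate group in $\Z$ is $e^D$-controlled by a symmetric progression of dimension at most $D$.

\begin{conjecture}[Weak PFR over $\Z$]\label{pfr-z}
$\PFR(K,D)$ holds with $D=K^{o(1)}$.
\end{conjecture}

\textsc{Approximate polynomials.} For a complex function $f$ on a finite abelian group put $\Delta_hf(x):=f(x+h)\overline{f(x)}$. The Gowers norms are given by
\[ \|f\|_{U^k}^{2^k} := \E_{x,h_1,\dots,h_k}\Delta_{h_1}\cdots\Delta_{h_k}f(x), \]
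and they increase with $k$. We call $f$ a \emph{$K$-approximate quadratic} if it is $1$-bounded (that is, $|f| \leq 1$) and $\|f\|_{U^3} \geq 1/K$. It \emph{$\delta$-correlates} with $F$ if $|\E_x f(x)\overline{F(x)}| \geq \delta$.

\begin{conjecture}[PGI(3) over $\F_2^n$]\label{pgi-f}
Every $K$-approximate quadratic on $\F_2^n$ $K^{-C}$-correlates with $(-1)^q$ for some polynomial $q:\F_2^n \to \F_2$ of degree at most $2$.
\end{conjecture}

On cyclic groups one needs nilsequences. We describe those of \cite{gt} in coordinates.

\begin{definition}[Nilsequences]\label{nil-def}
The Heisenberg group is $\R^3$ with the law
\begin{equation}\label{law}
(u_1,u_2,u_3)(v_1,v_2,v_3)=(u_1+v_1,\ u_2+v_2,\ u_3+v_3+u_1v_2).
\end{equation}
The quotients of its subgroups $\{0\}^2\times\R$, $\Z\times\R^2$ and $\R^3$ by their integer points are the circle, the skew torus and the Heisenberg nilmanifold. Fix a smooth metric on each. Let $G/\Gamma$ be a finite product of such spaces, with the product metric, and let $g \in G$, $x_0 \in G/\Gamma$ and $F:G/\Gamma \to \C$. We call $n \mapsto F(g^nx_0)$ an \emph{elementary $2$-step nilsequence of complexity at most $D$} if $\dim G \leq D$ and both $\|F\|_\infty$ and the Lipschitz constant of $F$ are at most $e^D$.
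\end{definition}

Let $\PGI(K,D)$ be the assertion that, for every $N$, every $K$-approximate quadratic on $\Z/N\Z$ $e^{-D}$-correlates with an elementary $2$-step nilsequence of complexity at most $D$.

\begin{conjecture}[Weak PGI(3) over $\Z/N\Z$]\label{pgi-z}
$\PGI(K,D)$ holds with $D=K^{o(1)}$.
\end{conjecture}

\emph{Remark.} This correlation is computed over an interval of $N$ integers. It will not matter which: when we assume $\PGI(K,D)$ we allow any interval, and when we prove it the nilsequence has period $N$.\medskip

We shall prove the two main results of \cite{gt}. The first was found independently by Lovett \cite{lovett}.

\begin{theorem}[Equivalence over $\F_2$]\label{main-f}
Each of Conjectures \ref{pfr-f} and \ref{pgi-f} implies the other.
\end{theorem}

\begin{theorem}[Equivalence over $\Z$]\label{main-z}
Each of Conjectures \ref{pfr-z} and \ref{pgi-z} implies the other. More precisely, for all $K \geq 2$ and $D \geq \log 2K$,
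\begin{align}
\PGI(8K^3,D) &\Longrightarrow \PFR(K,CD^3), \label{forward}\\
\PFR(K^C,D) &\Longrightarrow \PGI(K,CD^3). \label{backward}
\end{align}
\end{theorem}

The first sentence of Theorem \ref{main-z} follows from the second, because both assertions become weaker as $D$ grows and $C(K^{o(1)}+\log 2K)^3=K^{o(1)}$.\medskip

\emph{Remark.} We have kept the word ``conjecture'', but Conjecture \ref{pfr-f} has been proved by Gowers, Green, Manners and Tao \cite{ggmt}, and Conjecture \ref{pfr-z} follows from the work of Sanders \cite{sanders}. We use neither result. Apart from basic facts about Fourier series and Gowers norms, we quote only the Balog--Szemer\'edi--Gowers theorem and Hermite's inequality for lattice bases (Theorems \ref{bsg} and \ref{hermite}).\medskip

The main simplifications are in the integer case. To obtain PFR from PGI(3), Green and Tao decompose the nilsequence into vertical characters, localise with a partition of unity, divide by an auxiliary nilsequence, make a second Fourier expansion and apply the large sieve. They then find a progression inside a Bohr set, and a second progression inside a Bohr subset of the first \cite[\S 3 and Appendix B]{gt}. We keep their test function and their use of a commutator. The remaining steps are replaced by one Fourier expansion, orthogonality of characters, and a count of the integer points in a parallelepiped.

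The converse is sketched in \cite[Appendix A]{gt} as a modification of the long paper \cite{gt-u3}. That paper, like the later treatments of Jamneshan and Tao \cite{jt} and of Leng \cite[Appendix A]{leng}, works with locally bilinear forms on regular Bohr sets, and passes to smaller Bohr sets in order to make the form nearly symmetric. Our form is defined on a whole lattice from the outset, and we never make it symmetric. The identity \eqref{key} writes the contribution of its antisymmetric part as a sum of products of functions of one variable, and these do no harm. What remains is a theta series, which is exactly an elementary nilsequence.

Over $\F_2$ the known proofs are already fairly short, and our gain is modest. The argument below condenses ideas from \cite{gowers,gt-u3,gt,lovett,sam}, and rests on four short lemmas that are needed for the integers anyway. It avoids the random choice of frequencies in \cite{sam}, and also the Lagrangians and stabilizer states of the more recent symplectic approach, for which see \cite{survey,algo}.

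Sections \ref{ff} and \ref{int} deduce PFR from PGI(3), and Section \ref{converse} treats the other direction. Two lemmas on progressions are proved in Appendix \ref{app}.\medskip

\textsc{Notation.} We write $e(t):=e^{2\pi it}$ and $\{t\}:=t-\lfloor t\rfloor$, the latter coordinatewise for vectors, and $\|t\|$ is the distance from $t$ to $\Z$. The letter $V$ stands for one of the groups $\F_2^n$ or $\Z/N\Z$. Its characters are $\chi_\xi(x)=(-1)^{\xi\cdot x}$ or $\chi_\xi(x)=e(\xi x/N)$ respectively, where $\xi \in V$. A map $\phi$ is a \emph{Fre\u{\i}man homomorphism} if $\phi(x_1)+\phi(x_2)=\phi(x_3)+\phi(x_4)$ for all solutions of $x_1+x_2=x_3+x_4$ in its domain.

\section{The finite field case}\label{ff}

In this section we deduce Conjecture \ref{pfr-f} from Conjecture \ref{pgi-f}. As in \cite{gt}, we go through a statement about Fre\u{\i}man homomorphisms.

\begin{lemma}[Approximate homomorphisms]\label{hom-f}
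Suppose that Conjecture \ref{pgi-f} holds. If $S \subseteq \F_2^n$ has density at least $1/K$, then every Fre\u{\i}man homomorphism $\phi:S \to \F_2^m$ agrees with some affine map on at least $K^{-C}2^n$ points.
\end{lemma}

Conjecture \ref{pfr-f} follows from this by Ruzsa's modelling and covering arguments \cite{ruzsa-model,ruzsa-cover}. Let $A$ be a $K$-approximate group in a finite-dimensional space $V$, and let $W \leq V$ be maximal subject to $W \cap 4A=\{0\}$. By maximality $V=W+4A$, so $|V/W| \leq K^3|A|$. Choose coordinates in which $V=\F_2^n\times\F_2^m$ and $W=\{0\}\times\F_2^m$. Since $W\cap 4A=\{0\}$, the set $A$ is the graph of a Fre\u{\i}man homomorphism on a subset of $\F_2^n$, whose density is at least $K^{-3}$. The lemma gives $A' \subseteq A$ with $|A'| \geq K^{-C}|A|$ such that $A'-A'$ lies in the graph $H$ of a linear map. Here $|H|=2^n \leq K^3|A|$. Take a maximal set $X \subseteq A$ for which the translates $x+A'$, $x \in X$, are disjoint. These translates lie in $2A$, and so
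\begin{equation}\label{cover}
A \subseteq X+A'-A', \qquad |X| \leq K|A|/|A'|.
\end{equation}
Thus $A$ is $K^C$-controlled by $H$. \qed\medskip

Lemma \ref{hom-f} comes from two observations, both of which will be used again. The first is the construction of Green--Tao and Lovett.

\begin{lemma}\label{test}
Let $S \subseteq V$ and let $\phi:S \to V$ be a Fre\u{\i}man homomorphism. Then $f(x):=1_S(x)\chi_{\phi(x)}(x)$ satisfies $\|f\|_{U^3} \geq |S|/|V|$.
\end{lemma}

\begin{proof}
If the eight points $x_\omega=x+\omega_1h_1+\omega_2h_2+\omega_3h_3$, $\omega\in\{0,1\}^3$, lie in $S$, then $\phi(x_\omega)$ is an affine function of $\omega$. The phase of $f(x_\omega)$ therefore has degree at most $2$ in $\omega$, and its alternating sum vanishes. Hence $\|f\|_{U^3}=\|1_S\|_{U^3} \geq \|1_S\|_{U^1}=|S|/|V|$.
\end{proof}

The second is a version of the Cauchy--Schwarz step in \cite[\S 2]{lovett}.

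\begin{lemma}\label{orth}
Let $S$ be a subset of a finite set $X$, let $\eta:S \to V$ be any map, and let $a,b$ be $1$-bounded functions. If
\[ |\E_{x \in X}\E_{y \in V}1_S(x)a(x)b(y)\chi_{\eta(x)}(y)| \geq \delta, \]
then $\eta$ is constant on a subset of $S$ of size at least $\delta^2|X|$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz in $y$ and orthogonality of characters, there are at least $\delta^2|X|^2$ pairs $(x,x')\in S^2$ with $\eta(x)=\eta(x')$. Fix the most popular $x'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{hom-f}]
Lemma \ref{test}, applied to the map $(x,y)\mapsto(0,\phi(x))$ on $S\times\F_2^m$, shows that $1_S(x)(-1)^{\phi(x)\cdot y}$ is a $K$-approximate quadratic. It therefore $K^{-C}$-correlates with some quadratic phase $(-1)^q$. Sorting monomials, we write $q(x,y)=q_1(x)+q_2(y)+Mx\cdot y$ with $M$ linear. Now apply Lemma \ref{orth} with $\eta(x)=\phi(x)-Mx$.
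\end{proof}

\section{The integer case}\label{int}

We now prove \eqref{forward}. The intermediate statement is as follows.

\begin{lemma}[Approximate homomorphisms]\label{hom-z}
Suppose that $\PGI(K,D)$ holds, where $D \geq 1$. Let $S \subseteq \Z/N\Z$ have density at least $1/K$, and let $\phi:S \to \Z$ be a Fre\u{\i}man homomorphism. Then there is $S' \subseteq S$ with $|S'| \geq e^{-CD^2}N$ such that $\phi(S')-\phi(S')$ lies in a symmetric progression of dimension at most $CD$ and size at most $e^{CD^3}N$.
\end{lemma}

To deduce \eqref{forward} we again follow Ruzsa. Let $A \subseteq \Z$ be a $K$-approximate group and put $N:=8|4A| \leq 8K^3|A|$. For each non-zero integer $t$, the $\lambda \in [0,1]$ with $\|\lambda t\|<2/N$ form a set of measure $4/N$. So we can choose $\lambda$ with $\|\lambda t\| \geq 2/N$ for all non-zero $t \in 4A$. Put $\pi(a):=\lfloor N\lambda a\rfloor \bmod N$ for $a \in A$. If $\pi(a_1)+\pi(a_2)=\pi(a_3)+\pi(a_4)$, then $\|\lambda(a_1+a_2-a_3-a_4)\|<2/N$, which forces $a_1+a_2=a_3+a_4$. Thus $\pi$ is injective, and its inverse $\phi$ is a Fre\u{\i}man homomorphism on $S:=\pi(A)$. Apply Lemma \ref{hom-z} with $8K^3$ in place of $K$, and then \eqref{cover} with $A'=\phi(S')$. As $D \geq \log 2K$, this gives $\PFR(K,CD^3)$. \qed\medskip

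The progression in Lemma \ref{hom-z} will be supplied by the next lemma, which is proved in Appendix \ref{app}.

\begin{lemma}[From brackets to progressions]\label{to-prog}
Let $m_1,\dots,m_p$ be integer-valued functions on a set $S$. Suppose that $m_1$ takes values in an interval of $N$ integers, and that each later $m_j$ differs by at most $1$ from a fixed real affine function of $m_1,\dots,m_{j-1}$. Then $m_p(S)-m_p(S)$ lies in a symmetric progression of dimension $p$ and size at most $e^{Cp^3}N$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{hom-z}]
Extend $S$ and $\phi$ to $\Z$ with period $N$, and take an integer $M>\max|\phi|$. By Lemma \ref{test}, $f(n):=1_S(n)e(\phi(n)n/MN)$ is a $K$-approximate quadratic on $\Z/MN\Z$. Apply $\PGI(K,D)$, replace $F$ by $\overline F$, and write $n=x+Ny$. We obtain
\begin{equation}\label{corr}
\big|\E_{x \in I}\E_{0 \leq y<M}\, f(x)\,e(\phi(x)y/M)\,F(g^{x+Ny}x_0)\big| \geq e^{-D},
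\end{equation}
where $I$ is an interval of $N$ integers and the nilsequence has complexity at most $D$. Our aim is to separate $x$ from $y$, so that Lemma \ref{orth} applies.

Let $d \leq D$ be the number of factors of $G/\Gamma$. Elements of $G$ are triples $u=(u_1,u_2,u_3)$ of vectors in $\R^d$, and \eqref{law} holds with vectors multiplied coordinatewise. The elements $z(t):=(0,0,t)$, $t \in \R^d$, are central in $G$, and \eqref{law} gives
\begin{equation}\label{comm}
g^nu=u\,z\big(n(g_1u_2-u_1g_2)\big)\,g^n.
\end{equation}
Write $g^xx_0=u(x)\Gamma$ with $u(x) \in G\cap[0,1)^{3d}$. The $2d$ coordinates of $u_1(x)$ and $u_2(x)$ have the form $\{\alpha_ix+\gamma_i\}$ for fixed real numbers $\alpha_i,\gamma_i$. Define $r(x) \in \Z^d$ and $\tau(x) \in [0,1)^d$ by
\begin{equation}\label{round}
MN\big(g_1u_2(x)-u_1(x)g_2\big)=r(x)+\tau(x).
\end{equation}
Then \eqref{comm}, with $n=Ny$, shows that
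\[ F(g^{x+Ny}x_0)=\Phi_y\big(u(x),\tau(x),yr(x)/M\big), \]
where
\[ \Phi_y(u,\tau,t):=F\big(u\,z(y\tau/M+t)\,g^{Ny}\Gamma\big). \]
Here $t \in (\R/\Z)^d$. After omitting the coordinates of $u(x)$ that are zero because of a circle or skew torus factor, we let $(u,\tau)$ range over a closed unit cube of dimension at most $4d$.

The functions $\Phi_y$ are bounded by $e^D$ and are $e^{CD}$-Lipschitz, uniformly for $0 \leq y<M$. Indeed, in each factor the element $u\,z(y\tau/M+t)$ stays in a fixed compact set and acts smoothly on a compact manifold, so it does not matter where the point $g^{Ny}\Gamma$ is.

Extend $\Phi_y$ to be even and $2$-periodic in each coordinate of $(u,\tau)$, and convolve with the Fej\'er kernel of order $J$ in every variable. The result is a trigonometric polynomial
\[ \sum_{j,k}c_{j,k}(y)\,e\big(\tfrac12\,j\cdot(u,\tau)+k\cdot t\big), \qquad |c_{j,k}(y)| \leq e^D, \]
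in which $j,k$ are integer vectors with entries in $(-J,J)$. It differs from $\Phi_y$ by at most $e^{CD}J^{-1/2}$ at every point. We can make this error less than $\frac12e^{-D}$ with $\log J \leq CD$, and there are then at most $(2J)^{5d} \leq e^{CD^2}$ terms. Substituting into \eqref{corr} and keeping the largest term, we find $k \in \Z^d$ and $1$-bounded functions $a,b$ such that
\[ \big|\E_{x \in I}\E_{0 \leq y<M}\,1_S(x)a(x)b(y)\,e\big((\phi(x)+k\cdot r(x))y/M\big)\big| \geq e^{-CD^2}. \]
By Lemma \ref{orth}, $\phi(x)+k\cdot r(x)$ is constant modulo $M$ on a set $S' \subseteq S\cap I$ of size at least $e^{-CD^2}N$. That is, for some integers $c$ and $q(x)$,
\begin{equation}\label{formula}
\phi(x)=c-k\cdot r(x)+Mq(x) \qquad (x \in S').
\end{equation}

Consider the following $3d+3$ integer-valued functions on $S'$:
\[ x, \qquad \lfloor\alpha_ix+\gamma_i\rfloor\ \ (i \leq 2d), \qquad r_i(x)\ \ (i \leq d), \qquad q(x), \qquad \phi(x). \]
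Each one after the first is within $1$ of an affine function of its predecessors. For $r_i$ this is \eqref{round}. For $q$ and $\phi$ it follows from \eqref{formula}, because $|\phi|<M$. Lemma \ref{to-prog} completes the proof.
\end{proof}

\section{Deduction of PGI(3) from PFR}\label{converse}

The two settings share their opening steps. Write $E(\Sigma)$ for the number of solutions of $z_1-z_2=z_3-z_4$ in a set $\Sigma$. We use the following standard result in the form given by \cite[Theorem 2.31]{tv}.

\begin{theorem}[Balog--Szemer\'edi--Gowers]\label{bsg}
Let $\Sigma$ be a finite non-empty subset of an abelian group with $E(\Sigma) \geq |\Sigma|^3/K$, where $K \geq 2$. Then there is a $K^C$-approximate group of size at most $K^C|\Sigma|$, some translate of which contains at least $K^{-C}|\Sigma|$ points of $\Sigma$.
\end{theorem}

Let $f$ be a $K$-approximate quadratic on $V$ and put $N:=|V|$. Define $R(h,\xi):=\E_x\Delta_hf(x)\chi_\xi(x)$, and let $\phi(h)$ be a value of $\xi$ that maximises $|R(h,\xi)|$. With $\eps:=\frac12K^{-8}$, put
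\[ S:=\{h \in V : |R(h,\phi(h))|^2 \geq \eps\}, \qquad \Sigma:=\{(h,\phi(h)) : h \in S\}. \]
The next lemma is due to Gowers \cite{gowers}.

\begin{lemma}\label{energy}
We have $|S| \geq \eps N$ and $E(\Sigma) \geq \eps^3|\Sigma|^3$.
\end{lemma}

\begin{proof}
Parseval's identity gives $\sum_\xi|R(h,\xi)|^2 \leq 1$ for each $h$. Hence
\[ 2\eps \leq \|f\|_{U^3}^8=\E_h\sum_\xi|R(h,\xi)|^4 \leq \E_h|R(h,\phi(h))|^2, \]
which proves the first claim. For $z=(h,\xi)$ let $f_z(x):=f(x+h)\chi_\xi(x)$. With the normalised inner product, $\langle f_z,f\rangle=R(z)$ and $|\langle f_z,f_{z'}\rangle|=|R(z-z')|$. For suitable $c_z$ of modulus $1$, two applications of Cauchy--Schwarz give
\[ \eps|\Sigma|^2 \leq \Big|\Big\langle\sum_{z \in \Sigma}c_zf_z,f\Big\rangle\Big|^2 \leq \sum_{z,z' \in \Sigma}|R(z-z')| \leq \big(E(\Sigma)N\big)^{1/2}. \]
Now square, and use $|\Sigma| \geq \eps N$.
\end{proof}

PFR will give a formula for $\phi$ on a large set $S' \subseteq S$. By the definition of $S$, there is then a $1$-bounded function $b$, supported on $S'$, with
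\begin{equation}\label{start}
\sum_{x,h \in V}\overline{f(x)}\,b(h)f(x+h)\chi_{\phi(h)}(x) \geq \eps^{1/2}N|S'|.
\end{equation}
The formula will turn the left side into a sum of the shape
\begin{equation}\label{T}
T=\sum_{x,y}a(x)b(y)c(x+y)e(B(x,y)).
\end{equation}
In such a sum, $B$ is always a bi-additive form on an abelian group, with values in $\R$ or $\R/\Z$. The functions $a,b,c$ are $1$-bounded and finitely supported, and $a,b$ vanish outside a finite set $U$. When $B=0$, Fourier inversion and Parseval's identity give
\begin{equation}\label{fourier}
\Big|\sum_{x,y}a(x)b(y)c(x+y)\Big| \leq |U|\max_\chi\Big|\sum_wc(w)\chi(w)\Big|,
\end{equation}
where $\chi$ runs over the characters of the group. We shall reduce to this case by multiplying $c$ by a quadratic phase. The obstacle is the form
\[ \Omega(x,y):=B(x,y)-B(y,x). \]
All we need to know about it is the following inequality, which is the Cauchy--Schwarz step of the symmetry argument in \cite{gt-u3}.

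\begin{lemma}\label{cs}
There is a $1$-bounded function $p$, supported on $U$, such that
\[ \sigma:=\sum_{s,t}p(s)\overline{p(t)}e(\Omega(s,t)) \qquad\text{satisfies}\qquad |\sigma| \geq \frac{|T|^2}{|U+U|\,|U-U|}. \]
\end{lemma}

\begin{proof}
Cauchy--Schwarz in the variable $x+y$ gives
\[ |T|^2 \leq |U+U|\sum_{s+y=t+y'}a(s)b(y)\overline{a(t)b(y')}\,e\big(B(s,y)-B(t,y')\big). \]
Substitute $y=t+w$ and $y'=s+w$, where $w \in U-U$. The summand becomes $p_w(s)\overline{p_w(t)}e(\Omega(s,t))$, with $p_w(s):=a(s)\overline{b(s+w)}e(B(s,w))$. Take the best $w$.
\end{proof}

\textsc{Finite fields.} Let $V=\F_2^n$ and assume Conjecture \ref{pfr-f}. Together with Lemma \ref{energy} and Theorem \ref{bsg}, it gives a subspace $H \leq V\times V$ with $|H| \leq K^CN$, one coset of which contains at least $K^{-C}N$ points of $\Sigma$. As $\Sigma$ is a graph, the projection $H_1$ of $H$ to the first factor has size at least $K^{-C}N$. So $H_0:=\{\xi:(0,\xi) \in H\}$ has size at most $K^C$. Choose a linear map $M:V \to V$ with $(h,Mh) \in H$ for all $h \in H_1$. The map $(h,\xi)\mapsto\xi-Mh$ sends $H$ into $H_0$, so it takes at most $K^C$ values on our coset. Hence $\phi(h)=Mh+\xi_0$ for some $\xi_0$ and all $h$ in a set $S' \subseteq S$ of size at least $K^{-C}N$.

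Now \eqref{start} gives a sum \eqref{T} with $U=V$, $c=f$, $e(B(x,y))=(-1)^{x\cdot My}$ and $|T| \geq \delta N^2$, where $\delta=K^{-C}$. Lemma \ref{cs} yields
\[ \big|\E_{s,t}\,p(s)\overline{p(t)}(-1)^{(M+M^{\top})s\cdot t}\big| \geq \delta^2, \]
so by Lemma \ref{orth} the kernel of $M+M^{\top}$ has density at least $\delta^4$. The rest is close to Samorodnitsky's argument \cite{sam}. On this kernel the function $y\mapsto y\cdot My$ is linear, so it vanishes on a subspace $W$ of density at least $\delta^4/2$ in $V$. Take a basis $v_1,\dots,v_n$ of $V$ that includes a basis of $W$, and put
\[ q\Big(\sum_ix_iv_i\Big):=\sum_{i<j}(v_i\cdot Mv_j)x_ix_j. \]
The bilinear form $x\cdot My+q(x+y)+q(x)+q(y)$ vanishes at $(v_i,v_j)$ whenever $v_j \in W$. It therefore depends only on $x$ when $y$ is confined to a coset of $W$. Restricting $b$ to the best coset, we find $1$-bounded functions $a',b'$ with
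\[ \Big|\sum_{x,y}a'(x)b'(y)f(x+y)(-1)^{q(x+y)}\Big| \geq \tfrac12\delta^5N^2. \]
By \eqref{fourier}, $f$ has correlation at least $\frac12\delta^5$ with $(-1)^{q(x)+\xi\cdot x}$ for some $\xi$. This proves Conjecture \ref{pgi-f}, and with it Theorem \ref{main-f}. \qed\medskip

\textsc{The integers.} We need three lemmas. The first produces the formula for $\phi$, and is proved in Appendix \ref{app}.

\begin{lemma}[From progressions to brackets]\label{to-bracket}
Let $P \subseteq \Z$ be a symmetric progression of dimension $d$, and let $\eta>0$. Suppose that a translate $t_0+P$ meets at least $\eta|P|$ residue classes modulo $N$. Then there are integers $a_j,b_j$ such that
\[ t-\sum_{j=1}^db_j\{a_jt/N\} \]
takes at most $(e^{Cd^2}/\eta)^d$ values as $t$ runs over $t_0+P$.
\end{lemma}

The second passes from a bilinear phase to a quadratic one. It places no bound on the coefficients of $B$.

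\begin{lemma}[Integration]\label{integrate}
Let $\Lambda \subseteq \R^r$ be a lattice containing $\Z^r$ with index $N$, and let $B$ be a real bilinear form on $\R^r$. Suppose that a sum \eqref{T} over $\Lambda$, with $U=\Lambda\cap[0,1)^r$, satisfies $|T| \geq \delta N^2$. Then for some $\xi \in \R^r$,
\[ \Big|\sum_{w \in \Lambda}c(w)\,e\big(\tfrac12B(w,w)+\xi\cdot w\big)\Big| \geq 32^{-r}\delta^3N. \]
\end{lemma}

\begin{proof}
Every translate of $[0,2)^r$ contains exactly $2^rN$ points of $\Lambda$. So Lemma \ref{cs} gives $p$ and $\sigma$ with $|\sigma| \geq 4^{-r}\delta^2N^2$. For any $x,y \in \Lambda$ we may replace $(s,t)$ by $(s+x,t+y)$ in the sum defining $\sigma$. Expanding $\Omega(s+x,t+y)$, we get
\begin{equation}\label{key}
\sigma\,e(-\Omega(x,y))=\sum_{s,t \in \Lambda}\Big[p(s+x)e(\Omega(s+x,t))\Big]\Big[\overline{p(t+y)}e(\Omega(s,y))\Big].
\end{equation}
Each summand is a $1$-bounded function of $x$ times a $1$-bounded function of $y$.

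It is $\frac12\Omega$ that we have to remove. We therefore restrict $a$ to one of the $2^r$ cosets of $\{2w : w \in \Lambda\}$, chosen so that the new sum $T'$ has $|T'| \geq 2^{-r}\delta N^2$. Fix $x_1 \in U$ in that coset. For $x$ in the new support of $a$, the point $x^*:=(x_1-x)/2$ lies in $\Lambda\cap(-\frac12,\frac12)^r$, and
\[ B(x,y)=\tfrac12B(x+y,x+y)-\tfrac12B(x,x)-\tfrac12B(y,y)+\tfrac12\Omega(x_1,y)-\Omega(x^*,y). \]
Insert this into $T'$, multiply by $\sigma$, and apply \eqref{key} at $(x^*,y)$. The result is
\[ \sigma T'=\sum_{s,t}\ \sum_{x,y}a_{s,t}(x)b_{s,t}(y)\,c(x+y)e\big(\tfrac12B(x+y,x+y)\big), \]
where $a_{s,t},b_{s,t}$ are $1$-bounded and supported on $U$. Since $p$ is supported on $U$, only $s \in (-\frac12,\frac32)^r$ and $t \in (-1,1)^r$ contribute. There are at most $4^rN^2$ such pairs, so one of the inner sums has modulus at least $32^{-r}\delta^3N^2$. Now apply \eqref{fourier}, noting that $|U|=N$ and that every character of $\Lambda$ has the form $e(\xi\cdot w)$.
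\end{proof}

The third lemma identifies the outcome as a nilsequence. Fix a smooth function $\rho_0:\R \to [0,1]$, equal to $1$ on $[0,2]$ and supported in $[-1,3]$, and put $\rho(w):=\prod_i\rho_0(w_i)$ for $w \in \R^r$.

\begin{lemma}[Theta series]\label{theta}
Let $r \geq 1$ and $\alpha \in \R^r$, and let $Q$ be a real polynomial on $\R^r$ of degree at most $2$ with $Q(0)=0$. Then
\[ \Theta(n):=\sum_{m \in \Z^r}\rho(n\alpha+m)\,e(Q(n\alpha+m)) \]
is an elementary $2$-step nilsequence of complexity at most $Cr$.
\end{lemma}

\begin{proof}
Write $Q=Q_0+Q_1$, where $Q_0$ has coefficients in $[0,1)$ and $Q_1$ has integer coefficients, and put $\psi:=\rho\,e(Q_0)$. Define $\gamma \in \R^r$ by $\gamma\cdot w=Q_1(\alpha+w)-Q_1(\alpha)-Q_1(w)$. Then $Q_1(n\alpha+m)=Q_1(n\alpha)+n\gamma\cdot m+Q_1(m)$, and the last term is an integer. Hence
\[ \Theta(n)=e(Q_1(n\alpha))\sum_m\psi(n\alpha+m)e(n\gamma\cdot m). \]
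Let $G$ be the product of $r$ Heisenberg groups, with coordinates as in Section \ref{int}. Writing $\mathbf 1=(1,\dots,1)$, define
\[ F(u):=e(\mathbf 1\cdot u_3)\sum_{m \in \Z^r}\psi(u_2+m)e(u_1\cdot m). \]
For $v \in \Gamma$ we have $F(uv)=F(u)$, by \eqref{law} and the substitution $m\mapsto m-v_2$. So $F$ is a smooth function on $G/\Gamma$. On the cube $[0,1]^{3r}$, which covers $G/\Gamma$, only those $m$ with entries in $[-2,3]$ contribute. Thus $F$ and its first derivatives are bounded there by $e^{Cr}$, and the Lipschitz constant of $F$ is at most $e^{Cr}$.

Finally take $g=(\gamma,\alpha,\mu)$, for any $\mu$ with $\mathbf 1\cdot\mu=Q_1(\alpha)$. Then $g^n=(n\gamma,n\alpha,n\mu+\binom n2\gamma\alpha)$. Since $nQ_1(\alpha)+\binom n2\gamma\cdot\alpha=Q_1(n\alpha)$, we have $F(g^n\Gamma)=\Theta(n)$.
\end{proof}

\emph{Remark.} The function $F$ is the classical Weil--Brezin--Zak transform of $\psi$; Host and Kra \cite{hk} use its Gaussian case to describe Heisenberg nilsequences. The lattice $\Z^r+\Z\alpha$ used below is the lift of Jamneshan and Tao \cite{jt}, who also build their nilsequence from a smoothly truncated quadratic phase on it, though on a different nilmanifold. Periodic nilsequences in the inverse theorem were obtained by Manners \cite{manners}.\medskip

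We can now prove \eqref{backward}. Let $V=\Z/N\Z$ and assume $\PFR(K^C,D)$ for a large enough $C$. Represent $h$ and $\phi(h)$ by integers in $[0,N)$, and put
\[ t(h):=h+N\phi(h) \qquad (h \in S). \]
These integers are distinct modulo $N$. The pairs of points of $\Sigma$ with a given difference in $V\times V$ give at most four values of $t(h)-t(h')$, so $E(t(S)) \geq \frac14E(\Sigma)$ by Cauchy--Schwarz. Recall that $D \geq \log 2K$. Lemma \ref{energy}, Theorem \ref{bsg} and our assumption therefore give a symmetric progression of dimension $d \leq D$ and size at most $e^{CD}N$, a translate of which contains at least $e^{-CD}N$ of the integers $t(h)$.

Apply Lemma \ref{to-bracket} with $\eta=e^{-CD}$. As $t(h)\equiv h \pmod N$, the expression
\[ h+N\phi(h)-\sum_{j=1}^db_j\{a_jh/N\} \]
is constant on a set $S' \subseteq S$ of size at least $e^{-CD^3}N$. Put $r:=d+1$ and $\alpha:=(1,a_1,\dots,a_d)/N$. Since $h/N=\{h/N\}$, there are $\beta_0 \in \R$ and $\beta \in \R^r$ such that
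\[ \phi(h)=\beta_0+\beta\cdot\{h\alpha\} \qquad (h \in S'). \]

The lattice $\Lambda:=\Z^r+\Z\alpha$ contains $\Z^r$ with index $N$, and $x\mapsto\{x\alpha\}$ is a bijection from $V$ to $U=\Lambda\cap[0,1)^r$. Define a bilinear form on $\R^r$ and a function on $\Lambda$ by
\[ B(v,w):=v_1\,(\beta\cdot w), \qquad c(n\alpha+m):=f(n)\rho(n\alpha+m). \]
If $v=\{x\alpha\}$ and $w=\{h\alpha\}$ with $h \in S'$, then $f(x+h)=c(v+w)$. Also, because $\phi(h)$ is an integer,
\[ \chi_{\phi(h)}(x)=e(\phi(h)\{x/N\})=e(\beta_0v_1)\,e(B(v,w)). \]
So \eqref{start} is a sum of the form \eqref{T} over $\Lambda$, with $|T| \geq e^{-CD^3}N^2$. Lemma \ref{integrate} gives a polynomial $Q(w)=\frac12B(w,w)+\xi\cdot w$ for which
\[ \Big|\sum_{n \in \Z/N\Z}f(n)\Theta(n)\Big|=\Big|\sum_{w \in \Lambda}c(w)e(Q(w))\Big| \geq e^{-CD^3}N. \]
Here $\Theta$ is the series of Lemma \ref{theta}, which has period $N$ because $N\alpha \in \Z^r$. Thus $f$ $e^{-CD^3}$-correlates with $\overline\Theta$, an elementary $2$-step nilsequence of complexity at most $CD$. This proves \eqref{backward}, and with it Theorem \ref{main-z}. \qed

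\appendix

\section{Progressions and brackets}\label{app}

Lemmas \ref{to-prog} and \ref{to-bracket} are of familiar kinds. The first is an instance of the discrete John theorem \cite[\S 3.5]{tv}. Bracket formulae like the second are derived from Fre\u{\i}man-type results in \cite[Appendix F]{gtz}. We obtain both from one classical fact, for which see \cite[\S 1, inequality (1.8)]{lll}.

\begin{theorem}[Hermite]\label{hermite}
A lattice $\Lambda$ of full rank in a $d$-dimensional Euclidean space has a basis $w_1,\dots,w_d$ with $|w_1|\cdots|w_d| \leq 2^{d(d-1)/4}\det\Lambda$.
\end{theorem}

For such a basis, Cramer's rule and Hadamard's inequality give
\begin{equation}\label{reduced}
|\theta_j|\,|w_j| \leq 2^{d^2}\,|\theta_1w_1+\dots+\theta_dw_d|
\end{equation}
for all real $\theta_1,\dots,\theta_d$ and all $j$.

\begin{proof}[Proof of Lemma \ref{to-prog}]
Define linear forms on $\R^p$ by $\ell_1(v):=v_1/N$ and $\ell_j(v):=v_j-\sum_{i<j}\lambda_{ij}v_i$ for $j>1$, where the $\lambda_{ij}$ are the coefficients of the affine function approximating $m_j$. Give $\R^p$ the Euclidean norm $|v|:=(\sum_j\ell_j(v)^2)^{1/2}$. Choosing coordinates one at a time, we see that at most $(2R+1)^pN$ points of $\Z^p$ have norm at most $R$.

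Take a basis $w_1,\dots,w_p$ of $\Z^p$ as in Theorem \ref{hermite}, and let
\[ P:=\Big\{\sum_jl_jw_j : l_j \in \Z,\ |l_j| \leq 2^{p^2+1}\sqrt p/|w_j|\Big\}. \]
Write $m=(m_1,\dots,m_p)$. Each difference $m(x)-m(x')$ has norm at most $2\sqrt p$, so it lies in $P$ by \eqref{reduced}. Every point of $P$ has norm at most $2^{p^2+1}p^{3/2}$, so $|P| \leq e^{Cp^3}N$. Project $P$ to the last coordinate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{to-bracket}]
Write $P=\{\pi(l) : l \in \Z^d,\ |l_i| \leq L_i\}$, where $\pi:\Z^d \to \Z$ is linear. We may assume that the $L_i$ are positive integers. Then $|P+P| \leq 2^d|P|$, since $[-2L_i,2L_i]=\{-L_i,L_i\}+[-L_i,L_i]$. Give $\R^d$ the norm $|l|:=(\sum_il_i^2/L_i^2)^{1/2}$, and apply Theorem \ref{hermite} to the lattice
\[ \Lambda:=\{l \in \Z^d : \pi(l)\equiv0 \ (\operatorname{mod} N)\}. \]
Expand $l=\sum_j\theta_j(l)w_j$ in the resulting basis and put $b_j:=\pi(w_j)$, so that $\pi(l)=\sum_jb_j\theta_j(l)$. The function $e(\theta_j(l))$ is a character of $\Z^d/\Lambda$, and $\pi$ identifies this group with a subgroup of $\Z/N\Z$. Extending the character, we find an integer $a_j$ such that $\theta_j(l)\equiv a_j\pi(l)/N \pmod 1$ for all $l \in \Z^d$.

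Suppose that $b_j \neq 0$. The integers $kb_j$ with $0 \leq k \leq 1/|w_j|$ are distinct multiples of $N$ lying in $P$. Add them to one element from each residue class met by $t_0+P$. This produces at least $\eta|P|/|w_j|$ distinct elements of $t_0+P+P$, and so $1/|w_j| \leq 2^d/\eta$.

Now let $t=t_0+\pi(l)$ with $|l_i| \leq L_i$ for all $i$. Then
\[ t-\sum_jb_j\{a_jt/N\}=t_0+\sum_{j:\,b_j \neq 0}b_j\big(\theta_j(l)-\{a_jt/N\}\big). \]
In the last sum, $\theta_j(l)-\{a_jt/N\}$ lies in the fixed coset $-a_jt_0/N+\Z$, and \eqref{reduced} gives $|\theta_j(l)| \leq 2^{d^2+d}\sqrt d/\eta$. Each term therefore takes at most $e^{Cd^2}/\eta$ values, and the lemma follows.
\end{proof}

\medskip
\noindent\textsc{Acknowledgement.} The identity \eqref{key} is a weighted bilinear form of the observation, due to Bogdanov and Viola \cite{bv}, that a biased polynomial phase can be recovered from the average of its derivatives.

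\end{document}
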